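\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{{\rm poly}}
\newcommand{\ddim}{{\rm ddim}}
\newcommand{\OPT}{{\rm OPT}}
\newcommand{\HK}{{\rm HK}}
\newcommand{\dv}{{\rm div}\,}

\begin{document}
\title{Distributed Construction of Short Tours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em tour} of a weighted graph is a closed walk that visits every vertex. Walking around the minimum spanning tree gives a tour of at most twice the optimal weight. To our knowledge, no better ratio was known in a sublinear number of rounds of the CONGEST model.

We show that the ratio of Christofides' algorithm can be approached in almost optimal time. For every weighted graph with $n$ vertices and hop-diameter $D$, we compute a $(3/2+o(1))$-approximate tour in $(\sqrt n+D)\cdot n^{o(1)}$ rounds. Along the way we obtain approximation schemes for the Held--Karp bound and for the Chinese postman problem.

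For doubling graphs we give a deterministic $(1+\eps)$-approximation of the optimal tour in $(\sqrt n+D)\cdot n^{o(1)}$ rounds. It uses a new $\tilde O(\sqrt n+D)$-round construction of $(1+\eps)$-spanners with constant lightness and linear size. Finally, we show that tours, light spanners and nets need $\tilde\Omega(\sqrt n)$ rounds even in doubling graphs. For nets, this answers a question of Elkin, Filtser and Neiman.
\end{abstract}

\section{Introduction}

Consider a connected graph $G=(V,E,w)$ with positive edge weights, and let $L$ be the weight of its Minimum Spanning Tree (MST). We represent a {\em tour} as a multiset of edges that connects all vertices and has even degree at each of them. The Traveling Salesperson Problem (TSP) asks for a tour of minimum weight, denoted $\OPT$. Its standard relaxation is the {\em Held--Karp bound}
\[
\HK=\min\{w\cdot x~:~x\ge0,~~x(\partial S)\ge2\text{ for all }\emptyset\ne S\subsetneq V\},
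\]
where $\partial S$ is the set of edges leaving $S$. We call such vectors $x$ {\em feasible}. It is well known that $L\le\HK\le\OPT\le2L$.

We work in the CONGEST model, where $G$ is also the communication network and messages have $O(\log n)$ bits. Elkin, Filtser and Neiman \cite{EFN20} showed how to build spanners and shallow-light trees in this model whose weight is bounded in terms of $L$. We ask how close a distributed algorithm can get to the optimum of the given instance, and study this for the TSP, which is a principal motivation for light spanners. Table~\ref{tab} lists our algorithms.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Object & Graphs & Guarantee & Rounds\\
\hline\hline
Tour & general & $(3/2+\eps)\cdot\HK$ & $(\sqrt n+D)\cdot2^{\poly(\log\log n)}$\\
Held--Karp solution & general & ratio $1+\eps$ & $\tilde O(\sqrt n+D)$\\
Postman tour & general & ratio $1+\eps$ & $(\sqrt n+D)\cdot2^{O((\log\log n)^2)}$\\
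$(1+\eps)$-spanner & doubling & lightness $O(1)$, size $O(n)$ & $\tilde O(\sqrt n+D)$\\
Tour & doubling & ratio $1+\eps$ & $(\sqrt n+D)\cdot2^{O((\log\log n)^2)}$\\
\hline
\end{tabular}
\caption{Our algorithms, for constant $\eps>0$. Here $D$ is the hop-diameter and $\tilde O$ hides polylogarithmic factors. The last three algorithms are deterministic.}\label{tab}
\end{table}

\subsection{Tours for General Graphs}

For a vertex set $O$ of even size, an {\em $O$-join} is an edge set whose odd-degree vertices are exactly $O$. Christofides \cite{Chr76} and Serdyukov \cite{Ser78} add to the MST a cheapest join of its odd-degree vertices. The resulting tour has weight at most $\frac32\HK$ \cite{Wol80}. The ratio $3/2$ stood until Karlin, Klein and Oveis Gharan improved it slightly \cite{KKO21}. Chekuri and Quanrud approximated $\HK$ in near-linear time \cite{CQ17}. By sparsifying the fractional solution, they obtained a $(3/2+\eps)$-approximate tour in time $\tilde O_\eps(|E|+n^{3/2})$ \cite{CQ18}. The Held--Karp bound can also be approximated with near-linear work and polylogarithmic depth \cite{KWY25}.

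In the CONGEST model, the traversal of the MST in \cite{EFN20} is a 2-approximate tour, found in $\tilde O(\sqrt n+D)$ rounds. The difficulty in improving on it is the join. A 2-approximate join only gives ratio 2 again, and a nearly optimal join is a matching problem in the shortest-path metric, with all distance scales interacting.

\paragraph{Our results.}
We compute a tour of weight at most $(3/2+\eps)\HK$ in $(\sqrt n+D)\cdot2^{\poly(\eps^{-1}\log\log n)}$ rounds (Theorem~\ref{thm:main}). Taking $\eps=1/\log\log n$ gives ratio $3/2+o(1)$ in $(\sqrt n+D)\cdot n^{o(1)}$ rounds, while any polynomial ratio requires $\tilde\Omega(\sqrt n)$ rounds. We do not reach the ratio of \cite{KKO21}, and the overhead is somewhat more than polylogarithmic. The ingredients also give approximation schemes for $\HK$ (Theorem~\ref{thm:hk}) and for the Chinese postman problem, which asks for a shortest closed walk using every edge (Theorem~\ref{thm:join}).

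\subsection{Light Spanners and Tours for Doubling Graphs}

The {\em doubling dimension} $\ddim$ of $G$ is the least number such that every ball of its shortest-path metric is covered by $2^{\ddim}$ balls of half the radius. A {\em $t$-spanner} is a subgraph that stretches no distance by more than $t$, and its {\em lightness} is its weight divided by $L$. For constant $\ddim$, the TSP has a sequential approximation scheme \cite{BGK16}, and there are $(1+\eps)$-spanners of constant lightness \cite{Got15,BLW19}. Distributed constructions with constant lightness are known for unit ball graphs \cite{EK21}. For arbitrary doubling graphs, \cite{EFN20} gave a randomized construction with lightness $O(\log n)$ and size $O(n\log n)$ in $(\sqrt n+D)\cdot2^{\tilde O(\sqrt{\log n})}$ rounds. They proved an $\tilde\Omega(\sqrt n)$ lower bound for nets in general graphs, and left open whether doubling graphs allow faster algorithms.

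\paragraph{Our results.}
For constant $\eps$ and $\ddim$, we deterministically construct a $(1+\eps)$-spanner with constant lightness and linear size in $\tilde O(\sqrt n+D)$ rounds (Theorem~\ref{thm:spanner}). We use it to find a $(1+\eps)$-approximate tour (Theorem~\ref{thm:ptas}). The latter algorithm solves subproblems of size $n^{o(1)}$ by exhaustive search, which the model permits. We also extend the lower bound for nets to doubling graphs (Theorem~\ref{thm:lb}).

\subsection{Overview of Techniques}

\paragraph{The Held--Karp Bound.}
Held and Karp \cite{HK70} expressed their bound through spanning trees with vertex penalties. An average of spanning trees becomes feasible once we add a flow that corrects its degrees. We therefore measure the error in the degrees by its transportation cost, and precondition with oblivious routing, as Sherman does for transshipment \cite{She17}. Gradient ascent on the penalties then converges quickly, provided the graph is light. An outer loop of multiplicative weights samples such graphs, in the spirit of \cite{AG18}. No minimum cut is ever computed.

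\paragraph{A Light Subgraph.}
As in \cite{CQ18}, we sample edges from the fractional solution. Preserving all cuts would cost a factor of $\log n$ in lightness, which is too much for the next step. However, only cuts with few MST edges need attention, and in the preorder of the MST these are unions of few rectangles. An idea from the construction of $\eps$-nets for rectangles \cite{AES10} then lowers the factor to $\log\log n$.

\paragraph{Slicing.}
We cut the graph along BFS levels, as in \cite{Bak94,Kle08}, but without assuming planarity. The number of components that cross a slab, summed over its positions, can only decrease with its height. At a height where this sum has nearly stabilized, almost every crossing component has one entrance and one exit. It can then be replaced by a single edge, and the other components can be disposed of cheaply. Repeating this reduces the problem to pieces of small radius. In general graphs we find joins in these pieces by approximate matching. In doubling graphs we split them further and solve the TSP in them exactly, combining a light spanner with dynamic programming as in \cite{RS98,Kle08}.

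\subsection{Organization}
Section~\ref{sec:hk} approximates the Held--Karp bound. Section~\ref{sec:slice} develops the slicing, and Section~\ref{sec:join} applies it to joins. Tours for general graphs are built in Section~\ref{sec:tour}. Section~\ref{sec:doubling} treats doubling graphs, and Section~\ref{sec:lb} gives the lower bounds.

\section{Preliminaries}

Weights are integers between $1$ and $\poly(n)$, and $T_0$ is the MST. An edge heavier than $L$ is never needed in a solution, so we use such edges only for communication. We take $1/\eps$ to be a sufficiently large integer, at most $\poly(n)$. Real numbers are kept to inverse polynomial precision.

In each round, every vertex sends $O(\log n)$ bits over each incident edge, and local computation is free. Each vertex must learn the output on its own edges. We call $\tilde O(\sqrt n+D)$ rounds a {\em step}.

The following tasks take one step deterministically, for all components of a subgraph at once, by the fragment technique of \cite{KP98} (see \cite[Section 3]{EFN20}): identifying the components, finding a rooted minimum spanning forest, computing subtree sums, and aggregating a value over each component. An aggregation is a convergecast on a tree, so it can also be traced backwards.

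The same holds in a subdivision of $G$, with each new vertex simulated by an endpoint of its edge. It also holds in a minor $Q$ of a subdivision. We represent the vertices of $Q$ by disjoint trees, called {\em clusters}, and each edge of $Q$ by an edge between clusters. In particular, one BFS iteration in $Q$ takes one step.

A {\em demand} is a vector $b\in\mathbb R^V$ with sum zero. A flow $f$ {\em routes} $b$ if its net inflow $\dv f$ equals $b$, and its cost is $w\cdot|f|$. We use three known algorithms.

\begin{lemma}[\cite{RGH22}]\label{lem:sp}
Distances from a set of sources can be $(1+\eps)$-approximated from above, deterministically, in $O(\eps^{-2})$ steps. Moreover, in $O(1)$ steps one can set up a linear map $R$ such that $Rb$ routes $b$ at no more than $\alpha=\poly(\log n)$ times the optimal cost, for every demand $b$. Applying $R$ or $R^\top$ takes $O(1)$ steps.
\end{lemma}

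\begin{lemma}[\cite{EFN20}]\label{lem:efn}
A spanner $H_0\supseteq T_0$ with stretch $\kappa=O(\log^2n)$ and lightness $O(1)$ can be computed w.h.p.\ in $O(1)$ steps.
\end{lemma}
This is Theorem 2 of \cite{EFN20} with $k=\log n$, followed by the reduction of \cite{BFN16} as implemented in \cite[Section 4.4]{EFN20}.

\begin{lemma}[\cite{HS23}]\label{lem:hs}
A $(1-\eps)$-approximate maximum weight matching of a general graph can be computed deterministically in $\poly(1/\eps,\log n)$ CONGEST rounds.
\end{lemma}

\section{The Held--Karp Bound}\label{sec:hk}

\begin{theorem}[Held--Karp Bound]\label{thm:hk}
There is a randomized CONGEST algorithm that w.h.p.\ computes a feasible $x$ with $w\cdot x\le(1+\eps)\HK$, in $\tilde O(\sqrt n+D)\cdot\poly(1/\eps)$ rounds.
\end{theorem}

\subsection{Trees and Penalties}

Fix a root $r$. For a spanning tree $T$, let $b_T(v)=\deg_T(v)-2$ for $v\ne r$, and let $b_T(r)=\deg_T(r)$. Sending one unit toward $r$ on every edge of $T$ routes $b_T$.

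\begin{lemma}\label{lem:primal}
Let $z$ be an average of spanning trees, let $b$ be the corresponding average of the vectors $b_T$, and let $f$ route $b$. Then $z+|f|$ is feasible.
\end{lemma}
\begin{proof}
Let $S\ne\emptyset$ avoid $r$. A tree has at most $|S|-1$ edges inside $S$, so $b_T(S)\le|T\cap\partial S|-2$. Therefore $|f|(\partial S)\ge-b(S)\ge2-z(\partial S)$.
\end{proof}

A {\em cut metric} is a nonnegative combination of indicators of cuts.

\begin{lemma}\label{lem:dual}
Let $H$ be a connected spanning subgraph, let $\pi\in\mathbb R^V$, and let $y_{uv}\ge|\pi_u-\pi_v|$ for $uv\in H$. In $O(\log n)$ steps one can evaluate, on all edges of $G$, a cut metric $\hat y$ such that $\hat y\le y$ on $H$, and every feasible $x^*$ satisfies
\[
\hat y\cdot x^*\ge\min_{T\subseteq H}\big(y(T)+\pi\cdot b_T\big),
\]
where $T$ ranges over spanning trees.
\end{lemma}
\begin{proof}
Give $uv\in H$ the key $k_{uv}=(y_{uv}+\pi_u+\pi_v)/2\ge\max\{\pi_u,\pi_v\}$. Let $T$ be a minimum spanning tree for these keys. Let $\beta(u,v)$ be the largest key on its $u$--$v$ path, and $\theta^*$ its largest key. Set $\hat y(u,v)=2\beta(u,v)-\pi_u-\pi_v$. Since $\beta(u,v)\le k_{uv}$, we have $\hat y\le y$ on $H$.

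For $\theta<\theta^*$, let ${\cal C}_\theta$ be the components formed by the vertices with $\pi_v\le\theta$ and the edges of $T$ with key at most $\theta$. All are proper subsets of $V$. The integral over $\theta$ of the number of sets in ${\cal C}_\theta$ that separate $u$ from $v$ is exactly $\hat y(u,v)$. Thus $\hat y$ is a cut metric, and
\[
\hat y\cdot x^*\ge2\int_{-\infty}^{\theta^*}|{\cal C}_\theta|\,d\theta
=2\Big(\theta^*+\sum_{e\in T}k_e-\sum_v\pi_v\Big)\ge y(T)+\pi\cdot b_T,
\]
using $\theta^*\ge\pi_r$.

To evaluate $\beta$ we use an observation of \cite{Kin97}. Compute $T$ by Bor\r{u}vka's algorithm, breaking ties consistently. In each phase, every vertex records its fragment and the key that this fragment selects. A fragment containing exactly one of $u,v$ selects a key of at most $\beta(u,v)$. The heaviest edge of the $u$--$v$ path is selected by such a fragment, since a fragment in the interior of the path has a lighter outgoing path edge. So neighbors learn $\beta$ by exchanging their $O(\log n)$ records.
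\end{proof}

\subsection{The Algorithm}

\begin{lemma}\label{lem:oracle}
Given $x\ge0$ with $w\cdot x\le2L$, in $\poly(\eps^{-1}\log n)$ steps one can find w.h.p.\ either
\begin{enumerate}
\item a feasible $x'$ with $w\cdot x'\le w\cdot x+5\eps L$, or
\item a vector $0\le\hat y\le\alpha\kappa w$ with $\hat y\cdot x^*\ge\hat y\cdot x+\eps L$ for every feasible $x^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x^+=x+\eps1_{T_0}$, which gives every cut value at least $\eps$. Put $\gamma=\eps/(2\alpha\kappa)$ and $\rho=\Theta(\eps^{-1}\gamma^{-2}\log n)$. Let $\rho\tilde x_e$ be independent Poisson variables with means $\rho x^+_e$. By Karger's sampling theorem \cite{Kar99}, w.h.p.\ $\tilde x(\partial S)\ge(1-\gamma)x^+(\partial S)$ for all $S$. Since weights are at most $L$, a Chernoff bound gives $w\cdot\tilde x\le w\cdot x+2\eps L$. Let $H$ be the union of $H_0$ and the support of $\tilde x$, so $w(H)=O(\rho L)$.

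Consider the following game. One player chooses $s\in[-1,1]^E$, and $y_e\in[0,\alpha w_e]$ for $e\in H$. Define $\pi=R^\top(w_es_e)_e$, and note that $|\pi_u-\pi_v|\le\alpha d_G(u,v)$. The other player chooses a spanning tree $T\subseteq H$ and a flow $f$ with $|f|\le\tilde x$, in order to minimize
\[
\pi\cdot(b_T-\dv f)+y\cdot(1_T+|f|-\tilde x).
\]
A best response needs one MST computation and a local choice on each edge. Writing $y'_{uv}=\max\{y_{uv},|\pi_u-\pi_v|\}$, its value is
\begin{equation}\label{eq:value}
\min_{T\subseteq H}\big(y(T)+\pi\cdot b_T\big)-y'\cdot\tilde x.
\end{equation}

The payoff is linear in $(s,y)$. The first player runs coordinate-wise adaptive gradient ascent against best responses. On a box with side lengths $a_i$ and gradients $g_1,\dots,g_q$, this method has regret $O(\sum_ia_i(\sum_tg_{t,i}^2)^{1/2})$ \cite{DHS11}. Here $b_T-\dv f$ is routed by a flow of at most $1+\tilde x_{uv}$ on each $uv\in H$. So the coefficient of $s_e$ is always bounded in absolute value by
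\[
\sum_{uv\in H}(1+\tilde x_{uv})\,w_e\,|(R(1_u-1_v))_e|.
\]
These bounds sum over $e$ to $O(\alpha\rho L)$. The coefficient of $y_e$ is at most $1+\tilde x_e$ in absolute value. Hence the regret is $O(\alpha\rho L\sqrt q)$, which is at most $\eps Lq$ for some $q=O((\alpha\rho/\eps)^2)$. Each iteration takes $O(1)$ steps.

Suppose \eqref{eq:value} is at most $2\eps L$ in every iteration. Let $z,b,f$ be the averages of the trees, their demands and the flows. Maximizing the average payoff over $(s,y)$ gives
\[
w\cdot|R(b-\dv f)|+\alpha\,w\cdot(z+|f|-\tilde x)_+\le3\eps L.
\]
Then $x'=z+|f+R(b-\dv f)|$ is feasible by Lemma~\ref{lem:primal}, and satisfies the first alternative.

Otherwise, take an iteration where \eqref{eq:value} exceeds $2\eps L$, and apply Lemma~\ref{lem:dual} to $\pi$ and $y'$. Since $\hat y\le y'\le\alpha w$ on $H_0$, the triangle inequality gives $\hat y\le\alpha\kappa w$ on $G$. Since $\hat y$ is a cut metric,
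\[
\hat y\cdot x^*\ge\hat y\cdot\tilde x+2\eps L\ge(1-\gamma)\,\hat y\cdot x+2\eps L\ge\hat y\cdot x+\eps L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hk}]
For each budget $B\in\{L,L+\eps L,\dots,2L\}$, maintain a distribution $p$ on the edges by multiplicative weights. In each iteration, apply Lemma~\ref{lem:oracle} to $x_e=Bp_e/w_e$. Stop in the first alternative. In the second, give edge $e$ the gain $\hat y_e/w_e\in[0,\alpha\kappa]$. The average regret after $q$ iterations is $O(\alpha\kappa\sqrt{(\log n)/q})$ \cite{FS97}.

If $B\ge\HK$, there is a feasible $x^*$ of weight $B$. The distribution $(w_ex^*_e/B)_e$ gains at least $\eps L/B\ge\eps/2$ more than $p$ in every iteration. So the first alternative occurs within $O((\alpha\kappa/\eps)^2\log n)$ iterations. Run this many for each budget and return the lightest vector found. Its weight is at most $\HK+6\eps L$, and we rescale $\eps$.
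\end{proof}

\section{Slicing a Graph}\label{sec:slice}

Let $Q$ be a connected unweighted multigraph with $N\le\poly(n)$ vertices, represented as a minor. Set
\[
\eta=\frac1{C\log n},\qquad\lambda=\Big\lceil\frac1{\eps\eta}\Big\rceil,\qquad P=\Big\lceil\frac C\eps\log\frac1\eta\Big\rceil,\qquad K=12\lambda(2\lambda)^P,
\]
for a sufficiently large constant $C$. Note that $\log K=O(\eps^{-1}\log^2(\eps^{-1}\log n))$. In this section we show how to shrink $Q$ when $N>K$.

\subsection{Portals and Blocks}

Compute a ruling set $Z$ of {\em sources} \cite{AGLP89}: they are more than $2K$ hops apart, and every vertex is within $O(K\log n)$ hops of one. The balls of radius $K$ around them are disjoint, so $|Z|\le N/K$. The {\em level} of a vertex is its distance from $Z$. Every non-source picks a parent one level below it. A {\em down-path} is a path that follows parents.

Choose $i\in\{0,\dots,P-1\}$, let $h=(2\lambda)^i$ and $W=\lambda h$, and choose $\tau\in\{0,\dots,W-1\}$. The {\em cut levels} are $\tau,\tau+W,\tau+2W,\dots$. Write $Q(a,b]$ for the subgraph induced by the levels in $(a,b]$. For a cut level $t$ we make the following definitions.
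\begin{itemize}
\item A {\em portal} at $t$ is a component of $Q(t-h,t]$ that meets level $t$.
\item A {\em block} at $t$ is a component $B$ of $Q(t-W-h,t]$ that meets level $\max\{t-W,0\}$, called its {\em bottom level}.
\item $E_B$ is the set of edges of $B$ whose higher endpoint has level in $(t-W,t]$.
\item The {\em top portals} of $B$ are the portals at $t$ inside it. Its {\em bottom portals} are the portals at $t-W$ inside it. If $t=\tau$, its bottom portals are its individual sources instead.
\end{itemize}
The sets $E_B$ partition the edges, and two of them share vertices only on cut levels. Blocks are vertex-disjoint unless they lie at consecutive cut levels, so they can be processed in two batches.

A block is a {\em wire} if $t>\tau$ and it has exactly one top portal and one bottom portal. For each wire, fix a down-path from level $t$ to level $t-W$, called its {\em spine}. All other blocks are {\em junctions}.

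We now select an edge set $F$. It contains a spanning tree of each portal. In each junction it also connects all the portals, as follows. Add a down-path from each top portal to the bottom level. Group the vertices by the bottom portal that they lie in or descend to, and take a spanning tree on these groups. Add its edges, together with the down-paths from their endpoints to the bottom level. For a junction with $b$ bottom and $u$ top portals, this adds at most $3W(b+u-1)$ edges.

Define a multigraph $Q'$. Its vertices are the components of $(V(Q),F)$ that contain a portal or a source. It has one edge for each wire, joining the components of the two portals. The spines show that $Q'$ is a minor of $Q$. Let $N'$ and $m'$ be its numbers of vertices and edges.

Call the sources and the vertices on cut levels {\em marked}. A subpath between consecutive marked vertices of a path lies in a single $E_B$. If its ends are in different vertices of $Q'$, then $B$ is a wire and the subpath has at least $W$ edges. Therefore $Q'$ is connected, $N'\le m'+1$, and for marked $u,v$ lying in $u',v'\in V(Q')$,
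\begin{equation}\label{eq:far}
d_Q(u,v)\ge W\cdot d_{Q'}(u',v').
\end{equation}

\begin{lemma}[Slicing]\label{lem:slice}
In $\poly(K)$ steps one can deterministically find $i$ and $\tau$ for which
\[
|F|+\eps W(m'+1)\le\eps(1+4\eta)N.
\]
\end{lemma}
\begin{proof}
We can try all choices, so it suffices to show that one exists. Let $c_a(t)$ be the number of components of $Q(t-a,t]$ that meet level $t$, and let $A_a=\sum_{t\ge0}c_a(t)\le N$. Both quantities are non-increasing in $a$.

The numbers $g_i=(1+\eta)N-A_{(2\lambda)^i}$ lie in $[\eta N,2N]$. So $g_{i+1}\le(1+\eps/15)g_i$ for some $i<P$. For this $i$, put $\Delta=A_h-A_{2W}$. Then
\begin{equation}\label{eq:stable}
15\Delta+\eps A_h\le\eps(1+\eta)N.
\end{equation}

Now average over $\tau$. The portal trees have at most $hN/W\le\eps\eta N$ edges on average. The average of $Wm'$ is at most $A_h$.

A junction at $t\ge W$ satisfies $b+u-1\le2(b+u-2\cdot1_{u>0})$, and the right side vanishes for wires. The sum of $b+u-2\cdot1_{u>0}$ over the blocks at $t$ is $c_h(t-W)+c_h(t)-2c_{W+h}(t)$. Since $c_{W+h}(t)\le|Z|$ for $t<W$,
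\[
\sum_{t\ge W}\big(c_h(t-W)+c_h(t)-2c_{W+h}(t)\big)\le2\Delta+W|Z|.
\]
The blocks at $t=\tau$ have $|Z|+c_h(\tau)$ portals in total, and this sums over $\tau$ to at most $\Delta+2W|Z|$. Hence the junctions add, on average, at most
\[
6(2\Delta+W|Z|)+3(\Delta+2W|Z|)=15\Delta+12W|Z|\le15\Delta+\eps\eta N
\]
edges. Combining these bounds with \eqref{eq:stable} and $W\le\eta N$ proves the lemma.
\end{proof}

\subsection{The Hierarchy}\label{sec:hier}

Let $H$ be a connected weighted subgraph of $G$, and let $\mu_0=\eps w(H)/|E(H)|$. Call an edge {\em tiny} if it weighs less than $\mu_0$. The tiny edges weigh at most $\eps w(H)$ in total. Subdivide every other edge into parts of weight in $[\mu_0/2,\mu_0]$, obtaining $\hat H$. Contract the tiny edges of $\hat H$ to obtain $Q_0$.

While $Q_j$ has more than $K$ vertices, apply Lemma~\ref{lem:slice} to it. This gives $F_j$, $W_j$ and the next graph $Q_{j+1}$. Put $\mu_{j+1}=W_j\mu_j$. Let $N_j,m_j$ count the vertices and edges of $Q_j$, and let $\Phi_j=\mu_j(m_j+1)\ge\mu_jN_j$. Then $\Phi_0\le3w(H)$, and
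\[
\mu_j|F_j|+\eps\Phi_{j+1}\le\eps(1+4\eta)\Phi_j.
\]
The number of vertices at least halves in each stage, so there are $O(\log n)$ stages. By the choice of $\eta$, telescoping gives
\begin{equation}\label{eq:total}
\Phi_j=O(w(H))\quad\text{for all }j,\qquad\sum_j\mu_j|F_j|=O(\eps)\cdot w(H).
\end{equation}
We regard the last graph as a single junction, whose only portal is one arbitrary source.

\section{Joins}\label{sec:join}

\begin{theorem}[Joins]\label{thm:join}
There is a deterministic CONGEST algorithm that, given a connected subgraph $H$ and a set $O\subseteq V(H)$ of even size, finds an $O$-join in $H$ whose weight exceeds the minimum by at most $\eps w(H)$. It runs in $(\sqrt n+D)\cdot2^{O(\eps^{-1}\log^2(\eps^{-1}\log n))}$ rounds.
\end{theorem}

A shortest postman tour consists of all the edges, including the heavy ones, and a minimum join of the odd-degree vertices. So the case $H=G$ gives a $(1+\eps)$-approximation for that problem.

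\subsection{Graphs of Small Radius}

\begin{lemma}\label{lem:local}
Let $Q$ be a minor with $m$ edges, whose costs lie in $[0,\mu]$. Some vertices are {\em free}, every other vertex has a prescribed degree parity, and every vertex is within $K$ hops of a free one. In $\poly(K,1/\gamma,\log n)$ steps one can find an edge set with the prescribed parities, whose cost exceeds the minimum by at most $\gamma\mu m$.
\end{lemma}
\begin{proof}
Discard loops. Prune each cluster to the subtree connecting the endpoints of its incident edges of $Q$. Suppress the other vertices of degree two, and give the remaining tree edges cost zero. This produces a graph with $O(m)$ nodes and edges. Each node resides in one processor, and each edge is a path with a private interior. Messages can therefore cross all its edges in $O(1)$ steps. One node of each cluster inherits the requirement of the cluster, and the others must have even degree. The optimum is unchanged.

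Apply the usual reduction to matching. Replace each node by a clique with one {\em port} for each incident edge, and let each edge join its two ports. Add one more vertex to the clique if the node is free, or if its degree and its required parity differ modulo 2. The additional vertex of a free node is {\em optional}, and all other vertices are {\em mandatory}. Clique edges cost zero. Valid edge sets are exactly the restrictions of the matchings that cover all $\nu=O(m)$ mandatory vertices.

Give each edge the weight $K\mu$ times its number of mandatory endpoints, minus its cost. Simulate Lemma~\ref{lem:hs} with accuracy $\gamma'$. Suppose the matching has cost $c$ and misses $q$ mandatory vertices, and let $c^*$ be the optimal cost. Then
\[
K\mu(\nu-q)-c\ge(1-\gamma')(K\mu\nu-c^*),
\]
so $c+K\mu q\le c^*+\gamma'K\mu\nu$. At most $q$ vertices of $Q$ have the wrong parity. Correct them along a BFS forest rooted at the free vertices, at cost at most $K\mu$ each. Take $\gamma'$ to be a small constant times $\gamma/K$. Rounding costs to multiples of about $\gamma\mu/4$ beforehand makes the weights integral within the stated error.
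\end{proof}

\subsection{The Recursion}

\begin{proof}[Proof of Theorem~\ref{thm:join}]
Build the hierarchy of $H$. Contracting the tiny edges does not increase the optimum, and a join of $Q_0$ extends to $H$ using a spanning forest of the tiny edges. We show how to reduce an $O$-join problem on $Q_j$, with costs in $[0,\mu_j]$, to a join problem on $Q_{j+1}$ with costs in $[0,\mu_{j+1}]$. Set the costs on $F_j$ to zero. This changes the cost of any edge set by at most $\mu_j|F_j|$.

\paragraph{Algorithm.}
For each block $B$, consider the following problem on $E_B$. The bottom-level vertices are free, and a vertex above them must have odd degree if and only if it lies in $O$. For a wire, consider also a second version, in which the requirement at the top of the spine is reversed. Solve all these problems by four calls to Lemma~\ref{lem:local}, one for each batch and version, with $\gamma=\eps\eta$.

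Taking the symmetric difference with the spine converts one version into the other. Do this whenever it improves a solution. The two solutions of a wire then differ in cost by at most $\mu_{j+1}$. Give this difference to the corresponding edge of $Q_{j+1}$ as its cost.

For a set $\sigma$ of wires, let $J^\sigma$ be the union of the solutions of the junctions, the dearer solutions of the wires in $\sigma$, and the cheaper solutions of the other wires. Its cost is that of $J^\emptyset$ plus that of $\sigma$. As an $O$-join, it has wrong parities only at marked vertices.

Call $\sigma$ {\em consistent} if every vertex of $Q_{j+1}$ contains an even number of these errors. In that case they can be corrected inside $F_j$, using subtree sums. Switching one wire changes the parity of the error count at its two ends. Hence the consistent sets are exactly the $O'$-joins of $Q_{j+1}$, where $O'$ is the set of vertices with an odd error count in $J^\emptyset$. Find such a join recursively, and return the corrected $J^\sigma$. In the last graph, apply Lemma~\ref{lem:local} with one free vertex, whose parity is then automatically correct.

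\paragraph{Analysis.}
Let $J^*$ be an optimal join in $Q_j$. The set $J^*\cap E_B$ can violate the requirements of a block $B$ at $t$ only on level $t$. In a junction, the edges of $F_j\cap E_B$ carry all violations to free vertices. In a wire, they carry all violations to the top of the spine. Thus, at no cost, we obtain a solution $J^*_B$ of one version of the problem of $B$.

Let $\sigma$ select these same versions. The degrees in $J^*_B$ and in our solution have the same parity except on the bottom level of $B$, which lies in a single vertex of $Q_{j+1}$. The number of differences there is even. Edges of $F_j$ do not affect the parity of any error count, so $\sigma$ is consistent. Moreover, $J^\sigma$ costs at most $4\gamma\mu_jm_j$ more than $J^*$.

Stage $j$ therefore adds at most $\mu_j|F_j|+4\eps\eta\Phi_j$ to the error. By \eqref{eq:total}, the total is $O(\eps)\cdot w(H)$. The algorithm takes $\poly(K)$ steps, and we rescale $\eps$.
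\end{proof}

\section{Tours for General Graphs}\label{sec:tour}

\begin{theorem}[Tours]\label{thm:main}
There is a randomized CONGEST algorithm that w.h.p.\ computes a tour of weight at most $(3/2+\eps)\HK$, in $(\sqrt n+D)\cdot2^{\poly(\eps^{-1}\log\log n)}$ rounds.
\end{theorem}

Theorem~\ref{thm:join} is useful here only if $H$ has lightness well below $\log n$. The next lemma provides such a subgraph.

\begin{lemma}\label{lem:light}
Let $x$ be feasible, with $w\cdot x\le3L$. Given $H_0$, in one round one can sample a subgraph $H\supseteq H_0$ such that, with probability at least $1/2$, the following holds. The lightness of $H$ is $O(\eps^{-5}\log(\eps^{-1}\log n))$, and $H$ supports a feasible vector of weight at most $w\cdot x+O(\eps)L$.
\end{lemma}
\begin{proof}
Let $\theta=\eps^3/18$ and $k=C\eps^{-5}\log(\eps^{-1}\log n)$, for a large constant $C$. Round $x$ up to multiples of an inverse polynomial $\xi$ that divides $\eps\theta/4$, at negligible cost. Regard edge $e$ as $x_e/\xi$ parallel {\em atoms} of mass $\xi$. Sample each atom independently with probability $k\xi$, and let $\tilde x$ give mass $1/k$ to each sampled atom. Let $H$ consist of $H_0$ and the edges with a sampled atom. Since weights are at most $L$, Chebyshev's inequality gives $w\cdot\tilde x\le w\cdot x+\eps L$ with probability at least $3/4$. In that case $w(H)=O(kL)$.

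\paragraph{Bad atoms.}
Number the vertices in a preorder of $T_0$, so that each edge has a left and a right endpoint. Fix an order $\prec$ of the atoms by right endpoint. For every dyadic interval $J$, define two {\em sweeps}. They list the atoms whose left endpoint is in $J$, by increasing and by decreasing left endpoint. Each atom is in $O(\log n)$ sweeps. A {\em window} of a sweep is the intersection of a prefix of the sweep with an interval of $\prec$.

Call an atom $a$ {\em bad} if, in some sweep, it is the last atom of a window $U$ with $x(U)\le\theta$ and $\tilde x(U)<x(U)-\eps\theta$. Fix $a$ and the sweep. The windows in question are intervals of a single sequence of mass at most $2\theta$, namely the atoms nearest to $a$ under $\prec$ in the prefix that ends at $a$. Cut this sequence into segments of mass $\eps\theta/4$. Trimming a window to whole segments loses at most $\eps\theta/2$, and there are $O(\eps^{-2})$ trimmed windows. By a Chernoff bound,
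\[
\Pr[a\text{ is bad}]\le O(\eps^{-2}\log n)\cdot e^{-k\eps^2\theta/8}\le\eps^2/\kappa.
\]

Let $y$ be the sum of $\tilde x$, of $2\eps1_{T_0}$, and, for every bad atom, of mass $\xi/\eps$ along a shortest path in $H_0$ between its endpoints. This vector is supported on $H$. The last part has expected weight $O(\eps)L$, so by Markov's inequality it has weight $O(\eps)L$ with probability at least $3/4$.

\paragraph{Cuts.}
If $\partial S$ contains at least $1/\eps$ edges of $T_0$, then $y(\partial S)\ge2$. Otherwise, $S$ or its complement is a symmetric difference of fewer than $1/\eps$ subtrees, each of which is an interval. So $S$ and its complement together consist of at most $3/\eps$ intervals. Every interval is a disjoint union of a suffix of a dyadic interval and a prefix of another. Hence the atoms of $\partial S$ form a disjoint union of at most $18/\eps^2$ windows. Split these along $\prec$ into windows of mass exactly $\theta$, discarding a total mass of at most $\eps$.

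Let $U$ be one of them, and consider its last $\eps\theta/\xi$ atoms in the sweep. If all are bad, their paths contribute at least $\theta$ to $y(\partial S)$. Otherwise, truncate $U$ after one that is not bad. This gives a window of mass at least $(1-\eps)\theta$, so $\tilde x(U)\ge(1-2\eps)\theta$. Altogether $y(\partial S)\ge(2-\eps)(1-2\eps)$, and $(1+O(\eps))y$ is feasible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $x$ by Theorem~\ref{thm:hk} and $H$ by Lemma~\ref{lem:light}, abandoning the attempt if $H$ is too heavy. Let $O$ be the odd-degree vertices of $T_0$. By a theorem of Edmonds and Johnson \cite{EJ73}, if a nonnegative vector on $H$ gives every cut value at least 1, then its weight is at least that of a minimum $O$-join in $H$. So when the sampling succeeds, $H$ has an $O$-join of weight at most $\HK/2+O(\eps)L$.

Apply Theorem~\ref{thm:join} with accuracy $\eps L/w(H)$, and add the resulting join to $T_0$. This is a tour of weight at most $L+\HK/2+O(\eps)L\le(3/2+O(\eps))\HK$. Make $O(\log n)$ attempts, keep the lightest tour, and rescale $\eps$.
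\end{proof}

\section{Light Spanners and Tours for Doubling Graphs}\label{sec:doubling}

We use the standard packing property: a ball of radius $a\ge2b$ contains at most $(a/b)^{O(\ddim)}$ points with pairwise distances at least $b$.

\subsection{Spanner Construction}

\begin{theorem}[Spanner for Doubling Graphs]\label{thm:spanner}
There is a deterministic CONGEST algorithm that computes a $(1+\eps)$-spanner with lightness $\eps^{-O(\ddim)}$ and $n\cdot\eps^{-O(\ddim)}$ edges, in $\tilde O(\sqrt n+D)\cdot(\eps^{-1}\log n)^{O(\ddim)}$ rounds.
\end{theorem}
\begin{proof}
Let $\gamma=\eps/100$, orient the edges arbitrarily, and start with $H=\emptyset$. For $\Delta=1,1+\gamma,(1+\gamma)^2,\dots$, activate the edges with weight in $(\Delta/(1+\gamma),\Delta]$. Repeat the following while active edges remain, estimating distances within $1+\gamma$ by Lemma~\ref{lem:sp}.
\begin{enumerate}
\item Among the tails of active edges, find a set $U$ with pairwise distances above $10\Delta$, such that every such tail is within $O(\Delta\log n)$ of $U$. As in \cite{AGLP89}, process the bits of the identifiers in turn. For each bit, discard the candidates with a 1 whose estimated distance from the candidates with a 0 is at most $20\Delta$.
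\item Each $u\in U$ selects one active edge $(u,v)$. Add it to $H$ if the estimate of $d_H(U,v)$ exceeds $(1+\eps/2)w_{uv}$.
\item Deactivate every edge whose tail is within estimated distance $\gamma\Delta$ of a selected tail, and whose head is within estimated distance $\gamma\Delta$ of a selected head.
\end{enumerate}

\paragraph{Running time.}
While an edge is active, each iteration selects an edge within distance $O(\Delta\log n)$ of it. Any two selected edges have their tails or their heads more than $\gamma\Delta/2$ apart. By packing, each scale has $(\eps^{-1}\log n)^{O(\ddim)}$ iterations.

\paragraph{Stretch.}
Since $U$ is separated, the ends of a deactivated edge $e$ are close to the ends of a single selected edge. The latter are within $(1+\eps/2)\Delta$ of each other in $H$. By induction on the scale, distances up to $\gamma\Delta$ have stretch at most 2. So the ends of $e$ are within $(1+\eps/2+4\gamma)\Delta\le(1+\eps)w_e$ in $H$.

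\paragraph{Lightness and sparsity.}
We claim that every cycle $C$ of $H$ satisfies
\begin{equation}\label{eq:girth}
w(C)>(2+\eps/4)\max_{e\in C}w_e.
\end{equation}
Suppose not, and let $e$ be an edge of $C$ that was added last, at scale $\Delta$. As $w(C)<3\Delta$, no other edge of $C$ was added in that iteration. The rest of $C$ was thus already present, with weight at most $((2+\eps/4)(1+\gamma)-1)w_e$. The estimate was then below $(1+\eps/2)w_e$, a contradiction.

We conclude as in \cite{FS16}. The metric $d_H$ has doubling dimension $O(\ddim)$. Its greedy $(1+\eps/4)$-spanner uses only edges of $H$, and by \eqref{eq:girth} it uses all of them. A greedy spanner of such a metric has the stated lightness \cite{BLW19} and size \cite{Smi09}.
\end{proof}

\subsection{Tour Construction}

\begin{theorem}[Tours for Doubling Graphs]\label{thm:ptas}
For constant $\eps$ and $\ddim$, there is a deterministic CONGEST algorithm that computes a tour of weight at most $(1+\eps)\OPT$, in $(\sqrt n+D)\cdot2^{O((\log\log n)^2)}$ rounds.
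\end{theorem}

Let $H$ be the spanner of Theorem~\ref{thm:spanner}. It has a tour of weight at most $(1+\eps)\OPT$. Build its hierarchy with the constant accuracy $\eps'=\eps L/w(H)$.

\begin{lemma}\label{lem:small}
In $\poly(K)$ steps one can find a set $X_j$ of $O(K^{-2}w(H)/\mu_j)$ vertices of $Q_j$, such that every component of $Q_j-X_j$ has $\poly(K)$ vertices.
\end{lemma}
\begin{proof}
Represent a vertex of $Q_0$ by any point of its cluster. Represent a vertex of $Q_{j+1}$ by the representative of a marked vertex in it. By \eqref{eq:far}, the representatives for $Q_j$ are at least $\mu_j/2$ apart in $\hat H$.

A ball of radius $a\mu_j$ in $\hat H$, with $a\ge2$, contains $\poly(a)\log n$ representatives. For those within $\mu_j/8$ of an original vertex, this is the packing property. The others lie on edges of $H$ with weight at least $\mu_j/4$, with $O(a)$ on each edge. All but at most one of these edges have an endpoint in the ball. By \eqref{eq:girth}, two edges with weights in $[b,2b]$ cannot have both pairs of corresponding ends within $\eps b/8$. So, by packing, there are $\poly(a)$ such edges in each of the $O(\log n)$ weight ranges.

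Put in $X_j$ the vertices whose clusters weigh more than $K^2\mu_j$. There are at most $K^{-2}w(H)/\mu_j$ of them. In the remaining graph, a ball of $O(K^2\log n)$ hops has its representatives within distance $\poly(K)\mu_j$, so it has $\poly(K)$ vertices.

Now repeatedly grow a ball until the next layer is at most a $K^{-2}$ fraction of it. Put that layer in $X_j$, and remove both. The radii are $O(K^2\log n)$, and at most $N_j/K^2$ vertices are added, which suffices by \eqref{eq:total}. Since the neighborhoods involved have size $\poly(K)$, they can be collected in $\poly(K)$ steps. To schedule the balls, color the corresponding power graph with $\poly(K)$ colors \cite{Lin92}, and process one color at a time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Proceed from the last graph to the first. An edge of $Q_j$ is {\em bought} if it is in $F_j$, or on the down-path from a vertex of $X_j$ to a marked vertex, or on the spine of a bought edge of $Q_{j+1}$. Let $F^*$ consist of the tiny edges and the bought edges of $Q_0$. Then
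\[
w(F^*)\le\eps'w(H)+\sum_j\mu_j(|F_j|+K|X_j|)=O(\eps)L.
\]

Let $Q^*$ be $Q_0$ with its bought edges contracted and kept as loops of weight zero. Call a vertex of $Q^*$ {\em required} if it contains an original vertex. We will find a lightest multiset of edges of $Q^*$ that has even degrees and connects the required vertices. It weighs at most $(1+\eps)\OPT$. Adding $F^*$, and correcting parities inside $F^*$, gives a solution in $\hat H$ at extra cost $2w(F^*)$. Giving each edge of $H$ the least multiplicity among its parts then yields a tour. It remains to solve the problem in $Q^*$ exactly.

\paragraph{Pieces.}
Each vertex $v$ of $Q_j$ has an image $[v]$ in $Q^*$. This is defined inductively, because the ends of a bought edge have the same image. For every junction of $Q_j$, add a loop to $Q_{j+1}$ at the vertex containing its portals. This does not affect the slicing. The {\em piece} of an edge of $Q_0$ is the edge itself. The piece of an edge of $Q_{j+1}$ is the union of the pieces in the corresponding $E_B$.

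Suppose a vertex of $Q_0$ touches the pieces of two edges of $Q_j$. Then these edges share an endpoint $v$, and that vertex of $Q_0$ has image $[v]$. This follows by induction, as different sets $E_B$ meet only in common portals. Consequently, the piece of an edge $uv$ meets the rest of $Q^*$ only in its {\em terminals} $[u]$ and $[v]$.

Split each $E_B$ into {\em cells}. A cell is either the set of edges touching a component that remains after removing $X_j$ and the marked vertices, or a single edge with both ends removed. Every removed vertex touching $E_B$ has a terminal of $B$ as its image. So each cell also meets the rest of $Q^*$ only in the at most two terminals of $B$.

\paragraph{Dynamic programming.}
A partial solution on a piece or cell assigns multiplicities in $\{0,1,2\}$, with even degree at every non-terminal. Its {\em type} records the parities at the terminals, whether they are connected, and which of them are connected to a required non-terminal. It also records whether zero, one or more components contain a required vertex but no terminal. There are $O(1)$ types, and the type of a union is determined by the types of its parts.

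For increasing $j$, compute the least cost of each type for every edge of $Q_j$. A cell has $\poly(K)$ inner vertices. Each of them combines the tables of its loops and parallel edges by aggregation, identifying removed vertices with their images. The cell then has a description of size $\poly(K)$, which one processor collects and solves exhaustively. The cells of a block share their terminals, so one more aggregation gives the table of the block. Choose the best valid type in the last graph, and trace all choices backwards. This takes $\poly(K)$ steps in total, and we rescale $\eps$.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

An {\em $(a\Delta,\Delta)$-net} is a vertex set with pairwise distances above $\Delta$, such that every vertex is within $a\Delta$ of it.

\begin{theorem}\label{thm:lb}
Let $1\le a\le\poly(n)$. Each of the following needs $\tilde\Omega(\sqrt n)$ rounds in the CONGEST model: computing an $a$-approximate tour, an $a$-approximation of $\HK$, a spanner of lightness $a$, or an $(a\Delta,\Delta)$-net for a given $\Delta$. This holds for randomized algorithms, on graphs with constant doubling dimension and hop-diameter $O(\log n)$.
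\end{theorem}
\begin{proof}
Take the network of Das Sarma et al.\ \cite{DHK12}. It has $\ell$ paths $P_1,\dots,P_\ell$ with $\ell$ vertices each, and a complete binary tree whose $j$'th leaf is adjacent to the $j$'th vertex of every path. Suppose that only the first and last leaves receive inputs. They show that an algorithm running for fewer than $(\ell-1)/2$ rounds can be simulated by two parties, with $O(\log^2\ell)$ bits per round. Deciding whether two sets $A,B\subseteq\{2,\dots,\ell\}$ intersect needs $\Omega(\ell)$ bits, even when $|A\cap B|\le1$ \cite{Raz92}. It therefore needs $\tilde\Omega(\ell)$ rounds.

Add two {\em rails}, paths $u_1,\dots,u_\ell$ and $v_1,\dots,v_\ell$ whose edges have weight $\ell$. Join $u_i$ to the first vertex of $P_i$, and $v_i$ to the last. The two extreme leaves can simulate the rails with constant overhead. Give weight 1 to the following edges: the edges of all $P_i$, the edges from the leaves to $P_1$, the tree edges to left children, the attachment of $u_i$ for $i\notin A$, and the attachment of $v_i$ for $i\notin B$. Every remaining edge has weight $M=an^3$. Here $n=\Theta(\ell^2)$.

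If $A\cap B=\emptyset$, then $L=O(n)$, and every net with $\Delta=n^2$ has one point. Otherwise one path is at distance $M$ from all other vertices, so $L\ge M$, and every such net has at least two points. Any of the listed outputs thus decides disjointness in $O(\log n)$ more rounds.

It remains to bound the dimension. The rails and the paths $P_i$ are shortest paths. The tree vertices form chains hanging from $P_1$, and chains longer than $q$ are attached at least $2^q$ apart. A ball of radius $r\le20\ell$ therefore meets $O(1)$ paths and rails, and $O(1)$ chains longer than $r/4$. So it is covered by $O(1)$ balls of radius $r/2$. For $r>20\ell$ the same holds, since every vertex is within $2\ell$ of a rail, except for at most one path of diameter less than $\ell$.
\end{proof}

\end{document}
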